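\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FC}{\mathcal{C}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\FPdim}{FPdim}

\title{Finite type fusion quivers via a positive eigenvector}
\author{Claude}
\date{Autonomous unpublished manuscript}

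\begin{document}

\begin{abstract}
Elias and Heng proved that a fusion quiver has finitely many indecomposable representations exactly when its Coxeter graph is a union of Coxeter--Dynkin diagrams, and that unfolding preserves Coxeter numbers. In this paper we give a short proof of both statements. Frobenius--Perron dimensions provide an explicit positive eigenvector for the unfolded quiver, and its eigenvalue determines the representation type and the Coxeter number. The generalized quantum McKay correspondence and the number of indecomposables follow at once.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Fusion quivers}

By Gabriel's theorem \cite{Gab72}, the connected quivers with finitely many indecomposable representations are those of type $ADE$. Heng \cite{Hen24} brought the remaining finite Coxeter groups into this picture by replacing vector spaces with objects of certain fusion categories. Elias and Heng \cite{EH24} then allowed an arbitrary fusion category $\FC$. A \emph{fusion quiver} $Q$ carries an object $\Pi_e\in\FC$ on each edge $e$. A representation places objects $X_v$ of a $\FC$-module category $\MC$ at the vertices, and morphisms $\Pi_e\ot X_{s(e)}\to X_{t(e)}$ on the edges. The resulting category $\Rep_\MC(Q)$ is said to be of \emph{finite type} if it has finitely many isomorphism classes of indecomposable objects.

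\subsection{Classification result}

Two combinatorial objects are attached to these data. The \emph{Coxeter graph} $\Gamma_Q$ remembers only the Frobenius--Perron dimensions of the $\Pi_e$. The \emph{unfolded quiver} $\check Q_\MC$ is an ordinary quiver which remembers how the $\Pi_e$ act on the simple objects of $\MC$. Our purpose is to give a new proof of the main theorem of Elias and Heng, in its complete form \cite[Theorem A and \S6.3]{EH24}.

\begin{thmx}[= Theorem \ref{thm:main}]\label{thm:A}
Let $Q$ be a fusion quiver over $\FC$, and let $\MC\ne0$ be a finite semisimple $\FC$-module category.
\begin{enumerate}
\item $\Rep_\MC(Q)$ is of finite type if and only if every connected component of $\Gamma_Q$ is a Coxeter--Dynkin diagram.
\item If $Q$ is connected, then every connected component of $\check Q_\MC$ has the same Coxeter number (finite or infinite) as $\Gamma_Q$.
\end{enumerate}
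\end{thmx}

The ground field is algebraically closed of any characteristic. Loops, cycles and multiple edges are allowed, and $\MC$ may be decomposable.

\subsection{Proof strategy and unfolding}

As in \cite{EH24}, we identify $\Rep_\MC(Q)$ with the category of representations of $\check Q_\MC$, to which Gabriel's theorem applies. The real task is then to compare $\check Q_\MC$ with $\Gamma_Q$.

Elias and Heng do this through groups. They construct reflection functors and use them to prove that non-commutative two-colored quantum numbers are sign-coherent, which settles the case of a single edge. They then embed the Coxeter group of $Q$ in that of $\check Q_\MC$, and conclude with results of Dyer \cite{Dye09} on such embeddings and of Howlett \cite{How82} on Coxeter elements.

We replace these steps by one identity. Let $A_Q$ be the adjacency matrix of $Q$, with edges weighted by Frobenius--Perron dimension. There is a vector $r$ with positive entries, indexed by the simple objects of $\MC$, such that
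\[
A_{\check Q_\MC}(p\ot r)=(A_Q\,p)\ot r\qquad\text{for all }p.
\]
For connected $Q$, take $p$ to be the positive eigenvector of $A_Q$. Then $p\ot r$ is a positive eigenvector on every component of $\check Q_\MC$, so each component has the same largest eigenvalue as $Q$. That eigenvalue is $2\cos(\pi/h)$ for a Coxeter--Dynkin diagram with Coxeter number $h$, and is at least $2$ in all other cases.

\subsection{Relation to previous work}

We use no result of \cite{EH24}. What we quote is classical, and is stated in Proposition \ref{prop:FP} and Theorems \ref{thm:PF}, \ref{thm:cox} and \ref{thm:gabriel}. The ideas have the following sources.
\begin{itemize}
\item \emph{Unfolding:} The definitions, and the equivalence in Theorem \ref{thm:unfold}, are due to Elias and Heng, following \cite{Hen24}. We include a proof of the equivalence, with the same functor. Unfolding of Coxeter groups over fusion rings is developed further in \cite{HP25}.
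\item \emph{Regular elements:} The vector $r$ is a regular element in the sense of \cite[\S8]{ENO05} and \cite[\S3.4]{EGNO15}. Lemma \ref{lem:regular} is standard, and we recall its proof.
\item \emph{Eigenvalues and Dynkin diagrams:} Recognizing a graph from an eigenvector made of dimensions is McKay's idea \cite{McK80}. The eigenvalue $2\cos(\pi/h)$ plays this role for subfactors \cite{GHJ89} and for modules over Verlinde rings \cite{EK95}. Boyle and Heng \cite{BH26} show that regular elements of modules over even Verlinde rings span the Coxeter planes of type $ADE$. These works are the closest precedents for our argument, and correspond to quivers with one edge.
\item \emph{Lifting eigenvectors:} Our identity is a weighted form of the familiar lifting of eigenvectors along an equitable partition of a graph \cite[\S9.3]{GR01}.
\end{itemize}
Our contribution is to combine these ideas into an argument which treats all edges of $Q$ simultaneously. The later papers \cite{HS26,CH26} quote the classification, and we know of no earlier proof other than the original one. We do not revisit the separate root-theoretic description of the indecomposables for $\MC=\FC$ in \cite[\S7]{EH24}.

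\section{Definitions and basic results}

We fix an algebraically closed field $\Bbbk$, a fusion category $\FC$, and a nonzero finite semisimple left $\FC$-module category $\MC$. Categories, functors and the action of $\FC$ are $\Bbbk$-linear, and $\Vect$ is the category of finite-dimensional vector spaces. We write $I=\Irr(\MC)$ for a set of representatives of the simple objects, $[\MC]$ for the Grothendieck group, and $[M:L]$ for the multiplicity of a simple object $L$ in $M$. The same notation is used for $\FC$.

\subsection{Fusion quivers}

\begin{defn}
A \emph{fusion quiver} $Q$ over $\FC$ consists of finite sets $V$ and $E$, source and target maps $s,t\colon E\to V$, and objects $\Pi_e\in\FC$ for $e\in E$. An object $(X,\phi)$ of $\Rep_\MC(Q)$ consists of objects $X_v\in\MC$ for $v\in V$ and morphisms $\phi_e\colon\Pi_e\ot X_{s(e)}\to X_{t(e)}$ for $e\in E$. A morphism $(X,\phi)\to(Y,\psi)$ is a family of morphisms $\rho_v\colon X_v\to Y_v$ with
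\begin{equation}\label{eq:morphism}
\rho_{t(e)}\circ\phi_e=\psi_e\circ(\id\ot\rho_{s(e)})\qquad\text{for all }e\in E.
\end{equation}
\end{defn}

\begin{convention}
Edges labeled by $0$ have no effect on $\Rep_\MC(Q)$, and we delete them. An ordinary quiver $K$ is regarded as a fusion quiver over $\Vect$ with all labels equal to $\Bbbk$. Its category of finite-dimensional representations is denoted by $\Rep(K)$.
\end{convention}

\subsection{Frobenius--Perron dimension}

For $\Pi\in\FC$, let $\Pi^*$ be the dual for which $\Pi^*\ot-$ is right adjoint to $\Pi\ot-$. Let $N_\Pi$ be the matrix by which $[\Pi]$ acts on $\RR\ot[\MC]=\RR^I$, so that its $(L',L)$ entry is $[\Pi\ot L:L']$. Adjunction and Schur's lemma give
\begin{equation}\label{eq:transpose}
[\Pi\ot L:L']=[\Pi^*\ot L':L],\qquad\text{that is,}\qquad N_\Pi^\tr=N_{\Pi^*}.
\end{equation}
This applies in particular to $\MC=\FC$.

\begin{prop}[{\cite[\S3.3]{EGNO15}}]\label{prop:FP}
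The Frobenius--Perron dimension is a ring homomorphism $\FPdim\colon[\FC]\to\RR$. For every nonzero object $\Pi$ we have $\FPdim(\Pi^*)=\FPdim(\Pi)\ge1$. If moreover $\FPdim(\Pi)<2$, then $\FPdim(\Pi)=2\cos(\pi/m)$ for an integer $m\ge3$.
\end{prop}

\begin{lem}\label{lem:regular}
There is a vector $r\in\RR^I$ with strictly positive entries such that
\[
N_\Pi\, r=N_\Pi^\tr\, r=\FPdim(\Pi)\,r\qquad\text{for all }\Pi\in\FC.
\]
\end{lem}

\begin{proof}
Put $R=\sum_{S\in\Irr(\FC)}\FPdim(S)[S]\in\RR\ot[\FC]$. By \eqref{eq:transpose}, the coefficient of a simple class $[T]$ in $[\Pi]R$ is
\[
\sum_S\FPdim(S)\,[\Pi^*\ot T:S]=\FPdim(\Pi^*\ot T)=\FPdim(\Pi)\FPdim(T).
\]
Thus $[\Pi]R=\FPdim(\Pi)R$, and so $r:=R\cdot\sum_{L\in I}[L]$ satisfies $N_\Pi r=\FPdim(\Pi)r$. Replacing $\Pi$ by $\Pi^*$ gives the equation for $N_\Pi^\tr$. All coefficients of $R$ are positive and that of $[\one]$ is $1$, so every entry of $r$ is at least $1$.
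\end{proof}

\subsection{Coxeter graphs and eigenvalues}

The \emph{Coxeter--Dynkin diagrams} are the Coxeter graphs of the finite irreducible Coxeter groups \cite{Cox35}. They are listed below with their Coxeter numbers $h$; note that $G_2=I_2(6)$.
\[
\begin{array}{c|cccccccccc}
 & A_n & B_n & D_n & E_6 & E_7 & E_8 & F_4 & H_3 & H_4 & I_2(m)\\ \hline
h & n+1 & 2n & 2n-2 & 12 & 18 & 30 & 12 & 10 & 30 & m
\end{array}
\]

\begin{defn}
The \emph{Coxeter graph} $\Gamma_Q$ is the unoriented graph underlying $Q$, with the following labels $m_e$. If $\FPdim(\Pi_e)<2$, then $m_e\ge 3$ is determined by $\FPdim(\Pi_e)=2\cos(\pi/m_e)$. Otherwise $m_e=\infty$.

For connected $Q$, let $h(Q)$ be the Coxeter number of $\Gamma_Q$ if $\Gamma_Q$ is a Coxeter--Dynkin diagram, and let $h(Q)=\infty$ if it is not.
\end{defn}

We keep loops and multiple edges in $\Gamma_Q$, and a graph which has them is not Coxeter--Dynkin. (Merging parallel edges by direct sum, as in \cite{EH24}, produces the label $\infty$ and hence the same value of $h$.) For a connected ordinary quiver $K$ all labels are $3$, so $h(K)<\infty$ exactly when $K$ has type $ADE$.

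\begin{defn}
Let $E_{vw}$ denote the matrix units acting on $\RR^V$. The \emph{adjacency matrix} of $Q$ is the symmetric matrix
\[
A_Q=\sum_{e\in E}\FPdim(\Pi_e)\,\bigl(E_{t(e)s(e)}+E_{s(e)t(e)}\bigr).
\]
Its largest eigenvalue is denoted by $\lambda(Q)$.
\end{defn}

\begin{thm}[Perron--Frobenius; see {\cite[\S8.8]{GR01}}]\label{thm:PF}
Let $A$ be a real symmetric matrix with non-negative entries, whose nonzero entries define a connected graph. Then the largest eigenvalue of $A$ has an eigenvector with strictly positive entries.
\end{thm}

Two strictly positive vectors are never orthogonal. Hence \emph{every} strictly positive eigenvector of such a matrix belongs to the largest eigenvalue.

\begin{thm}[Coxeter]\label{thm:cox}
Let $\Gamma$ be a connected graph without loops or multiple edges, whose edges are labeled by integers $m_{vw}\ge3$. Let $A$ have entry $2\cos(\pi/m_{vw})$ at each pair of adjacent vertices $v,w$, and entry $0$ elsewhere. Then $2\id-A$ is positive definite if and only if $\Gamma$ is a Coxeter--Dynkin diagram. In that case the largest eigenvalue of $A$ is $2\cos(\pi/h)$, where $h$ is the Coxeter number of $\Gamma$.
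\end{thm}

For the first assertion see \cite[\S\S2.4--2.7]{Hum90}. For the second see \cite{Cox51}, \cite[\S3.17]{Hum90} or \cite[\S1.4]{GHJ89}; it is needed for part (2) of Theorem \ref{thm:A}, but not for part (1).

\begin{cor}\label{cor:lambda}
Let $Q$ be a connected fusion quiver. Then $h(Q)<\infty$ if and only if $\lambda(Q)<2$, and in that case $\lambda(Q)=2\cos(\pi/h(Q))$. In particular, $\lambda(Q)$ determines $h(Q)$.
\end{cor}

\begin{proof}
If $\Gamma_Q$ has no loop, multiple edge or label $\infty$, this is Theorem \ref{thm:cox}. Otherwise $h(Q)=\infty$, and some entry $(A_Q)_{vw}$ is at least $2$, possibly with $v=w$. The indicator vector $x$ of $\{v,w\}$ then satisfies $x^\tr A_Qx\ge2x^\tr x$, so $\lambda(Q)\ge2$.
\end{proof}

\begin{thm}[Gabriel \cite{Gab72}]\label{thm:gabriel}
Let $K$ be a finite ordinary quiver. Then $\Rep(K)$ is of finite type if and only if every connected component of $K$ has type $ADE$. In that case the isomorphism classes of indecomposables are in bijection with the positive roots.
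\end{thm}

\section{Unfolding}

\subsection{Definition of unfolding}

\begin{defn}
For $e\in E$ and $L,L'\in I$, choose a basis $B(e,L,L')$ of $\Hom_\MC(L',\Pi_e\ot L)$. The \emph{unfolded quiver} $\check Q=\check Q_\MC$ is the ordinary quiver with vertex set $V\times I$, and with one arrow $(s(e),L)\to(t(e),L')$ for each $e,L,L'$ and each $\alpha\in B(e,L,L')$.
\end{defn}

The number of such arrows for given $e,L,L'$ is the $(L',L)$ entry of $N_{\Pi_e}$. On $\RR^{V\times I}=\RR^V\ot\RR^I$ we therefore have
\begin{equation}\label{eq:unfoldedmatrix}
A_{\check Q}=\sum_{e\in E}\bigl(E_{t(e)s(e)}\ot N_{\Pi_e}+E_{s(e)t(e)}\ot N_{\Pi_e}^\tr\bigr).
\end{equation}

\begin{ex}\label{ex:fib}
Let $\MC=\FC$ have simple objects $\one$ and $\tau$, with $\tau\ot\tau\cong\one\oplus\tau$, so that $\FPdim(\tau)=\varphi=2\cos(\pi/5)$. The fusion quiver $a\xrightarrow{\tau}b$ has Coxeter graph $I_2(5)$ and unfolds to
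\[
(a,\one)\longrightarrow(b,\tau)\longleftarrow(a,\tau)\longrightarrow(b,\one).
\]
Writing $\FPdim(L)$ at each vertex $(v,L)$ gives $(1,\varphi,\varphi,1)$. This is an eigenvector of the graph $A_4$, with eigenvalue $\varphi$.
\end{ex}

\subsection{The unfolding theorem}

\begin{thm}\label{thm:unfold}
The $\Bbbk$-linear categories $\Rep_\MC(Q)$ and $\Rep(\check Q)$ are equivalent.
\end{thm}

\begin{proof}
Write $M(L)=\Hom_\MC(L,M)$. By semisimplicity and Schur's lemma, $M\mapsto(M(L))_{L\in I}$ is an equivalence $\MC\to\Vect^I$. For $e\in E$ and $L'\in I$, consider the linear map
\[
\bigoplus_{L\in I}\ \bigoplus_{\alpha\in B(e,L,L')}M(L)\longrightarrow(\Pi_e\ot M)(L')
\]
given on the summand $(L,\alpha)$ by $\beta\mapsto(\id\ot\beta)\circ\alpha$. It is natural in $M$. For $M\in I$ it sends a basis to the basis $B(e,M,L')$, so by additivity it is bijective for all $M$. We obtain a bijection
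\begin{equation}\label{eq:homs}
\Hom_\MC(\Pi_e\ot M,M')\ \cong\ \bigoplus_{L,L'\in I}\ \bigoplus_{\alpha\in B(e,L,L')}\Hom_\Bbbk\bigl(M(L),M'(L')\bigr),
\end{equation}
natural in $M$ and $M'$.

Send $(X,\phi)$ to the representation of $\check Q$ which has $X_v(L)$ at the vertex $(v,L)$, and the components of $\phi_e$ under \eqref{eq:homs} on the arrows over $e$. Up to isomorphism every family of vector spaces has the form $(X_v(L))$, and by \eqref{eq:homs} every choice of linear maps on the arrows comes from some $\phi$. So every representation of $\check Q$ arises, up to isomorphism.

Families of morphisms $\rho_v\colon X_v\to Y_v$ correspond bijectively to families of linear maps $X_v(L)\to Y_v(L)$. By the naturality of \eqref{eq:homs}, the components of equation \eqref{eq:morphism} say precisely that these linear maps commute with the arrows over $e$. Hence our construction is a fully faithful and essentially surjective functor.
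\end{proof}

\section{The classification theorem}

\subsection{Eigenvalues and unfolding}

The next proposition is the key step.

\begin{prop}\label{prop:key}
If $Q$ is connected, then $\lambda(K)=\lambda(Q)$ for every connected component $K$ of $\check Q$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:PF} there is a strictly positive $p\in\RR^V$ with $A_Qp=\lambda(Q)p$. Let $r$ be as in Lemma \ref{lem:regular}. By \eqref{eq:unfoldedmatrix},
\begin{align*}
A_{\check Q}(p\ot r)&=\sum_{e\in E}\FPdim(\Pi_e)\,\bigl(E_{t(e)s(e)}p+E_{s(e)t(e)}p\bigr)\ot r\\
&=(A_Qp)\ot r=\lambda(Q)\,(p\ot r).
\end{align*}
The matrix $A_{\check Q}$ is block diagonal, with one block $A_K$ for each component $K$. The restriction of $p\ot r$ to the vertices of $K$ is thus a strictly positive eigenvector of $A_K$ with eigenvalue $\lambda(Q)$. By the observation after Theorem \ref{thm:PF}, this eigenvalue is $\lambda(K)$.
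\end{proof}

\subsection{Finite type if and only if Coxeter--Dynkin}

\begin{thm}\label{thm:main}
The category $\Rep_\MC(Q)$ is of finite type if and only if every connected component of $\Gamma_Q$ is a Coxeter--Dynkin diagram. If $Q$ is connected, then $h(K)=h(Q)$ for every connected component $K$ of $\check Q$.
\end{thm}

\begin{proof}
Every indecomposable representation is supported on one component of $Q$, so we may assume that $Q$ is connected. Proposition \ref{prop:key} and Corollary \ref{cor:lambda} give $h(K)=h(Q)$ for every component $K$ of $\check Q$. There is at least one component, since $\MC\neq0$. By Theorems \ref{thm:unfold} and \ref{thm:gabriel}, $\Rep_\MC(Q)$ is of finite type if and only if all the $h(K)$ are finite. This happens if and only if $h(Q)$ is finite, that is, if and only if $\Gamma_Q$ is a Coxeter--Dynkin diagram.
\end{proof}

\subsection{Two consequences}

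The \emph{separated McKay quiver} of $\MC$ with respect to $\Pi$ is the unfolding of $\bullet\xrightarrow{\Pi}\bullet$. The generalized quantum McKay correspondence of \cite[\S5.8]{EH24} is the corresponding case of Theorem \ref{thm:main}.

\begin{cor}
Let $\Pi\ne0$ and $3\le m<\infty$. All components of the separated McKay quiver are of type $ADE$ with Coxeter number $m$ if and only if $\FPdim(\Pi)=2\cos(\pi/m)$.
\end{cor}

\begin{proof}
If $Q$ consists of one edge $e$ joining two vertices, then $h(Q)=m_e$.
\end{proof}

\begin{cor}
If $\Gamma_Q$ is a Coxeter--Dynkin diagram with Coxeter number $h$, then $\Rep_\MC(Q)$ has exactly $\frac12\,h\,|V|\,|\Irr(\MC)|$ isomorphism classes of indecomposable objects.
\end{cor}

\begin{proof}
Each component of $\check Q$ is of type $ADE$ with Coxeter number $h$. If it has $n$ vertices, then it has $nh/2$ positive roots \cite[\S3.18]{Hum90}. Now sum over the components and apply Theorems \ref{thm:unfold} and \ref{thm:gabriel}.
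\end{proof}

\begin{ex}
With $\MC=\FC$ as in Example \ref{ex:fib}, let $Q$ be a path with three edges labeled $\tau,\one,\one$ in this order. Then $\Gamma_Q=H_4$ and $h=30$. The $ADE$ diagrams with Coxeter number $30$ are $A_{29}$, $D_{16}$ and $E_8$. Since $\check Q$ has eight vertices, it has type $E_8$, and there are $120$ indecomposables, in agreement with \cite{Hen24}.
\end{ex}

\end{document}
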